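\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\BB{{\mathbb B}}
\def\RR{{\mathbb R}}
\def\SS{{\mathbb S}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\eps{\varepsilon}

\begin{document}

\title[Sharp bounds for the PSWF heat kernel]
{Sharp bounds for the heat kernel associated to prolate spheroidal wave functions, uniformly in the bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The heat kernel associated to the prolate spheroidal wave functions (PSWFs) of order zero is determined up to an absolute multiplicative constant, for all bandwidths, all times, and all pairs of points. The exponent is the classical action of the Neumann oscillator on a hemisphere. The prefactor is elementary and is valid across the caustics. The same is proved for generalized PSWFs and for PSWFs on the ball, in every dimension and for every admissible weight. As applications we obtain Gaussian bounds with constants independent of the bandwidth, and we find the time at which the kernel becomes comparable to its ground state term.
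\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The prolate spheroidal wave functions (PSWFs) of order zero and bandwidth $c\ge0$ are the bounded eigenfunctions of
\begin{equation}\label{L-one}
L_cf(x):=-\frac{d}{dx}\Big[(1-x^2)\frac{df}{dx}(x)\Big]+c^2x^2f(x),\quad x\in(-1,1);
\end{equation}
see \cite{ORX}. For $c=0$ they are the Legendre polynomials. For large $c$, the case of interest in the study of band-limited functions, the first of them resemble rescaled Hermite functions. Our aim is to describe the heat kernel of $L_c$ by one formula that is accurate up to a constant factor for all $c$.

We treat \eqref{L-one} together with its standard generalizations. Let $d\ge1$ and $\gamma>-1/2$. Equip the closed unit ball $\BB^d\subset\RR^d$ with the measure $d\mu(x):=(1-|x|^2)^{\gamma-1/2}dx$, and let $L_c$ be the self-adjoint closure in $L^2(\mu)$ of the operator
\[
L_c:=-\Delta_x+(x\cdot\nabla_x)^2+(d+2\gamma-1)\,x\cdot\nabla_x+c^2|x|^2,
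\]
defined on polynomials. The choice $d=1$, $\gamma=1/2$ gives \eqref{L-one}. The case $d=1$ with arbitrary $\gamma$ gives the generalized PSWFs \cite{WZ}, and $d\ge2$ gives the PSWFs on the ball \cite{S1,ZLWZ}. We write $\chi_0$ for the lowest eigenvalue of $L_c$, $\psi_0$ for the corresponding positive normalized eigenfunction, and $p_t(x_0,x_1)$ for the kernel of $e^{-tL_c}$ with respect to $\mu$.

A point $x\in\BB^d$ will be identified with the point $X=(x,y)$, $y:=\sqrt{1-|x|^2}$, of the closed upper hemisphere $\SS^d_+$. Given $X_0=(x_0,y_0)$ and $X_1=(x_1,y_1)$, we set
\[
\rho:=\arccos(X_0\cdot X_1),\qquad \sigma:=y_0+y_1,
\]
and denote by $V(x,r)$ the $\mu$-measure of the $\rho$-ball with center $x$ and radius $r$.

\subsection{Known bounds for the PSWF heat kernel}

Let $p_t^0$ be the kernel for $c=0$. Bonami, Kerkyacharian and Petrushev \cite[Theorem~2.1]{BKP} showed that
\begin{equation}\label{perturb}
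e^{-c^2t}p^0_t\le p_t\le p_t^0.
\end{equation}
From this and the Gaussian bounds for $p_t^0$ in \cite{CKP,KPX} they deduced \cite[Theorems~3.2, 7.2, 8.1]{BKP} that
\begin{equation}\label{BKP}
\frac{c_1e^{-c^2t}e^{-\rho^2/(c_2t)}}{[V(x_0,\sqrt t)V(x_1,\sqrt t)]^{1/2}}
\le p_t(x_0,x_1)\le
\frac{c_3e^{-\rho^2/(c_4t)}}{[V(x_0,\sqrt t)V(x_1,\sqrt t)]^{1/2}}.
\end{equation}
For $c=0$ the exact order of magnitude is now known. It can be written as
\begin{equation}\label{NSS}
p_t^0(x_0,x_1)\sim\frac{(t+\pi-\rho)^{(1-d)/2}}{t^{d/2}\,[y_0y_1+t(t+\pi-\rho)]^{\gamma}}\,e^{-\rho^2/4t},\quad 0<t\le1.
\end{equation}
This is due to Nowak, Sj\"ogren and Szarek for $\gamma\ge0$ \cite{NSS1} and for $d=1$, $\gamma<0$ \cite{NSS2}, and to Hanrahan \cite{H} for $d\ge2$, $\gamma<0$.

Together, \eqref{perturb} and \eqref{NSS} determine $p_t$ up to a factor $e^{c^2t}$, and to our knowledge nothing better is available. This factor is bounded only for $t\lesssim c^{-2}$. On the natural time scale $t\sim1/c$ it is exponentially large in $c$.

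\subsection{Sharp bounds for all bandwidths}

The term $\rho^2/4t$ has to be replaced by the action
\begin{equation}\label{def-S}
S_t(x_0,x_1):=\min_\Gamma\int_0^t\Big(\frac14|\Gamma'(s)|^2+c^2|x(s)|^2\Big)ds,
\end{equation}
where $\Gamma=(x,y)$ runs over the $H^1$ paths in $\SS^d_+$ from $X_0$ to $X_1$. This is the action of C.~Neumann's oscillator \cite{Ne}, which is a pendulum when $d=1$. To describe the prefactor, for $0<h\le1$ and $T\ge0$ we set
\begin{align*}
\eps&:=\pi^2-\rho^2-T^2,\\
N&:=|\eps|+(T\sigma)^{2/3}+T\sqrt h+h,\qquad
D:=\eps_++\frac{T\sigma}{\sqrt N}+\frac{hT^2}{N}+h,
\end{align*}
and
\[
P(h,T):=\frac{(N+T^2)^{1-d/2}}{h^{d/2}\,N^{1/2}\,(y_0y_1+hD)^{\gamma}}.
\]

\begin{thm}\label{thm:main}
Let $d\ge1$ and $\gamma>-1/2$. For all $c\ge0$, $t>0$, and $x_0,x_1\in\BB^d$,
\begin{equation}\label{main}
p_t(x_0,x_1)\sim P(h,2ch)\,\exp\big(-\chi_0t-S_t(x_0,x_1)\big),
\qquad h:=\min\{t,1,2/c\}.
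\end{equation}
Moreover, $\chi_0=dc+O(1)$ and
\begin{equation}\label{ground}
\psi_0(x)\sim\Psi(x):=(1+c)^{d/4}\Big(y+\frac1{1+c}\Big)^{-\gamma}e^{-c(1-y)}.
\end{equation}
All constants depend only on $d$ and $\gamma$. In particular, they are absolute for the PSWFs of order zero.
\end{thm}

\begin{rem}\label{rem:main}
(a) For $c=0$ and $t\le1$ we have $N\sim D\sim t+\pi-\rho$, so \eqref{main} contains \eqref{NSS}. Estimate \eqref{NSS} is not used in the proof.

(b) The prefactor simplifies away from the set $\eps=0$. If $T$ is bounded, then
\begin{align}
P(h,T)&\sim h^{-d/2}(y_0y_1+h)^{-\gamma}&&\text{if }\eps\ge1,\label{P-before}\\
P(h,T)&\sim h^{-d/2}(y_0+h)^{-\gamma}(y_1+h)^{-\gamma}&&\text{if }T\ge4\text{ or }h=1.\label{P-after}
\end{align}
Indeed, $N\sim1$ in both cases, while $D\sim1$ in the first and $D\sim\sigma+h$ in the second.

(c) The set $\eps=\sigma=0$ is a caustic, and it is visible in the kernel. For the operator \eqref{L-one} with $c\ge2$ and $1/2\le ct\le2$, the theorem gives
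\[
p_t(1,1)\sim\frac{c}{(\pi-2ct)_++c^{-1/2}}\;e^{-S_t(1,1)}.
\]

(d) For the operator \eqref{L-one}, the statements about $\chi_0$ and $\psi_0$ agree with Slepian's expansions for large $c$ \cite{S2}.
\end{rem}

Section~\ref{sec:appl} contains two applications. One is an elementary version of \eqref{BKP} with constants independent of $c$. The other shows that $p_t$ becomes comparable to its ground state term at time $(\log c)/(2c)+O(1/c)$.

\subsection{Outline of the proof}

The proofs of \eqref{NSS} rely on product formulas for orthogonal polynomials. We argue from the action instead. Section~\ref{sec:paths} derives an exact identity for the action of a competing path. It yields a two-sided estimate for the cost of moving the midpoint of a minimizing path, valid also when that path is degenerate. Section~\ref{sec:local} proves \eqref{main} for small $\rho$ and $ct$ by means of sub- and supersolutions. Section~\ref{sec:bounded} extends it to bounded $ct$ by integrating over midpoints, and Section~\ref{sec:large} treats large $ct$.

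Several of the underlying ideas are known. Li and Yau \cite{LY} used the action in estimates of Schr\"odinger heat kernels. Integration over midpoints at the cut locus is Molchanov's method \cite{Mo}; see also \cite{BBN}. Bessel kernels serve as boundary models in \cite{EM}, and Plewa \cite{Pl} has recently used barriers to get sharp bounds in the noncompact Jacobi setting.

\subsection*{Notation}
We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. The positive constants $C,K,\kappa$ may change from line to line. They depend only on $d$, $\gamma$, and, where one is assumed, an upper bound $T_0$ for $T$. Also $a_+:=\max\{a,0\}$, and $\|\cdot\|$ is the $L^2$ norm on an interval. A vector $\xi\in\RR^{d+1}$ is written $(\xi_x,\xi_y)$ with $\xi_x\in\RR^d$.

\section{The geometry of the space. Minimizing paths}\label{sec:paths}

\subsection{The operator on the hemisphere}

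Let $\nabla$, $\Delta$, and $dX$ be the gradient, Laplacian, and surface measure of the sphere. Then $d\mu=y^{2\gamma}dX$ and
\begin{gather*}
L_c=-\Delta-\frac{2\gamma}{y}\nabla y\cdot\nabla+c^2|x|^2,\\
|\nabla y|^2=1-y^2=|x|^2,\qquad \nabla^2y=-y\,\mathrm{Id},\qquad \Delta y=-d\,y.
\end{gather*}
Call $v\in C^\infty(\SS^d_+)$ \emph{admissible} if $\nabla y\cdot\nabla v=0$ for $y=0$. Then $L_cv$ is bounded, and integration by parts against polynomials shows that $v$ lies in the domain of $L_c$. The boundary terms vanish because $2\gamma+1>0$. Thus, if $v(t,X)$ is smooth and admissible for each $t$, then
\begin{equation}\label{duhamel}
v(t)=e^{-(t-s)L_c}v(s)+\int_s^te^{-(t-\tau)L_c}(\partial_\tau+L_c)v(\tau)\,d\tau.
\end{equation}

From \cite{BKP} we use only the following facts. The kernel $p_t(x_0,x_1)$ is positive and continuous, and $e^{-tL_c}$ is a contraction on $L^\infty$. Also, by \eqref{BKP},
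\begin{equation}\label{compact}
p_t\sim1\quad\text{if $c$ is bounded and $t$ stays in a compact subset of $(0,\infty)$.}
\end{equation}

\subsection{An identity for the action}

From now on $T:=2ct$. Rescaling time in \eqref{def-S} gives $S_t=A/4t$, where
\[
A=A(X_0,X_1;T):=\min_\Gamma\cA(\Gamma),\qquad \cA(\Gamma):=\int_0^1\big(|\Gamma'|^2+T^2|x|^2\big)ds.
\]
The function $A$ is continuous, and $\rho^2\le A\le\rho^2+T^2$.

Fix a minimizer $\Gamma=(x,y)$. Replacing $y$ by $|y|$ does not change the action of a path, so $\Gamma$ also minimizes among paths in the whole sphere. Hence it is smooth and satisfies
\begin{equation}\label{EL}
-\Gamma''+T^2(x,0)=\lambda\Gamma,\qquad \lambda(s):=|\Gamma'|^2+T^2|x|^2.
\end{equation}
The energy $|\Gamma'|^2-T^2|x|^2$ is constant. Therefore
\begin{equation}\label{lambda}
\lambda+2T^2y^2\ \text{is constant},\qquad\int_0^1\lambda\,ds=A,\qquad 0\le\lambda\le\rho^2+3T^2.
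\end{equation}
Since $y''=-\lambda y\le0$, the function $y$ is concave. For scalar or vector-valued $g\in H^1_0(0,1)$ define
\[
Q(g):=\int_0^1\big(|g'|^2-\lambda|g|^2\big)ds.
\]

\begin{lem}\label{lem:identity}
If $\widetilde\Gamma=\Gamma+\xi$ is a path in the sphere with the same endpoints as $\Gamma$, then
\begin{equation}\label{identity}
\cA(\widetilde\Gamma)-A=Q(\xi)+T^2\|\xi_x\|^2.
\end{equation}
Furthermore, $Q\ge0$. In particular, the minimizer is unique if $T>0$.
\end{lem}

\begin{proof}
Expanding and using \eqref{EL}, we get
\[
\cA(\widetilde\Gamma)-A=\|\xi'\|^2+T^2\|\xi_x\|^2+2\int_0^1\lambda\,\Gamma\cdot\xi\,ds.
\]
Since $2\Gamma\cdot\xi=-|\xi|^2$, this is \eqref{identity}. If $y\not\equiv0$, then $y>0$ on $(0,1)$, and Picone's identity gives
\begin{equation}\label{picone}
Q(g)=\int y^2\,|(g/y)'|^2\,ds\ge0,\qquad g\in C_c^\infty(0,1).
\end{equation}
If $y\equiv0$, apply \eqref{identity} to $\widetilde\Gamma=(x\cos\delta g,\sin\delta g)$. This gives $0\le\delta^2Q(g)+O(\delta^3)$, so again $Q(g)\ge0$. Finally, for $T>0$ a second minimizer in $\SS_+^d$ has $\xi_x=0$ and hence equals $\Gamma$.
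\end{proof}

In the rest of this section $T\le T_0$. Let $\nu\in[0,\pi^2]$ be the lowest Dirichlet eigenvalue of $-d^2/ds^2-\lambda$ on $(0,1)$, and let $f$ be its eigenfunction with $f(1/2)=1$. The number $\nu$ measures how far $\Gamma$ is from being degenerate. Set
\[
Z_*:=\Gamma(1/2),\qquad y_*:=y(1/2),\qquad \ell(s):=2\min\{s,1-s\}.
\]
By concavity, $\ell\le f\le2$ and $y_*\ell\le y\le2y_*$. The equation for $f$ then gives $\|f\|_{C^2}\lesssim1$.

\begin{lem}\label{lem:linear}
$(a)$ $\nu y_*\sim\sigma$.

$(b)$ If $g\in H_0^1(0,1)$ and $g(1/2)=0$, then $Q(g)-\nu\|g\|^2\ge\frac14\|g\|^2$, and consequently $Q(g)-\nu\|g\|^2\gtrsim\|g\|_{H^1}^2$.

$(c)$ Let $\zeta\in\RR^{d+1}$ and $\phi:=(\Gamma-fZ_*)\cdot\zeta$. Then for $s_0=0$ and for $s_0=1/4$,
\[
\|\phi\|_{C^1[0,1]}\lesssim|\phi(s_0)|+T^2|\zeta_x|+\nu|Z_*\cdot\zeta|.
\]
In particular, $y=y_*f+O(\nu y_*)$.
\end{lem}

\begin{proof}
(a) Green's formula gives $\nu\int_0^1yf\,ds=y_0f'(0)-y_1f'(1)$. Here $\int yf\sim y_*$ and $f'(0)\sim-f'(1)\sim1$.

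(b) By density we may assume that $g$ is smooth and vanishes near $0$, $1/2$, and $1$. With $k:=g/f$, Picone's identity and Hardy's inequality on each half of $(0,1)$ give
\[
Q(g)-\nu\|g\|^2=\int f^2|k'|^2\ge\int\ell^2|k'|^2\ge\|k\|^2\ge\tfrac14\|g\|^2.
\]
The $H^1$ bound follows because $\lambda+\nu$ is bounded.

(c) We have $\phi(1/2)=0$ and $-\phi''-\lambda\phi=-T^2x\cdot\zeta_x-\nu f\,Z_*\cdot\zeta$. By (b), the Dirichlet problem on $(s_0,1/2)$ is uniformly coercive. This gives the stated bound for the $H^1$ norm of $\phi$ on that interval and then, by the equation, for $|\phi'(1/2)|$. Gronwall's inequality extends it to $[0,1]$. For the last assertion take $\zeta=(0,1)$, $s_0=0$, and use (a).
\end{proof}

\subsection{The prefactor in terms of the minimizer}

For $0<t\le1$ define
\begin{gather*}
N_*:=\nu+T^2y_*^2+T\sqrt t+t,\qquad M_*:=\nu+T^2+t,\\
w:=\sqrt{t/N_*},\qquad Y:=y_*+w,\qquad W(z):=(y_0+t/z)^{-\gamma}(y_1+t/z)^{-\gamma}.
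\end{gather*}

\begin{lem}\label{lem:prefactor}
We have $P(t,T)\sim t^{-d/2}M_*^{1-d/2}N_*^{-1/2}W(Y)$. If $\nu\ge1/32$, then $P(t,T)\sim t^{-d/2}(t+y_0y_1)^{-\gamma}$.
\end{lem}

\begin{proof}
Put $\vartheta:=T^2y_*^2$. We first show that
\begin{equation}\label{R12}
\nu\le\eps+12\vartheta\qquad\text{and}\qquad\eps+\kappa\vartheta\le C\nu.
\end{equation}
By \eqref{lambda}, $\min\lambda\ge A-8\vartheta$. Also $A\ge\rho^2+T^2-4\vartheta$ and $\nu\le\pi^2-\min\lambda$. This proves the first inequality.

For the second, let $\langle\cdot\rangle$ be the mean with respect to $f^2ds/\|f\|^2$. From $\pi^2\|f\|^2\le\|f'\|^2$ and \eqref{lambda} we get
\[
\pi^2\le\nu+\langle\lambda\rangle=\nu+A-2T^2\Big(\langle y^2\rangle-\int_0^1y^2ds\Big).
\]
By Lemma~\ref{lem:linear}(c), the expression in parentheses equals
\[
y_*^2\,\frac{\int f^4-(\int f^2)^2}{\int f^2}+O(\nu y_*^2).
\]
The quotient is bounded below, because $f(0)=0$, $f(1/2)=1$, and $|f'|\lesssim1$. Since $A\le\rho^2+T^2$, the second inequality follows.

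By \eqref{R12}, $|\eps|\lesssim\nu+\vartheta\lesssim|\eps|+\min\{\nu,\vartheta\}$. By Lemma~\ref{lem:linear}(a), $(T\sigma)^{2/3}\sim\nu^{2/3}\vartheta^{1/3}$, and this lies between $\min\{\nu,\vartheta\}$ and $\nu+\vartheta$. Hence $N\sim N_*$ and $N+T^2\sim M_*$.

Next we show that $D\sim D_*:=\nu+tT^2/N+t$. We have $\eps_+\lesssim\nu$ and $T\sigma/\sqrt N\sim\nu\sqrt{\vartheta/N}\lesssim\nu$, so $D\lesssim D_*$. Conversely, by \eqref{R12} either $\nu\le2\eps_+$ or $\nu\lesssim\vartheta$. In the latter case there are two possibilities. Either $N\sim\vartheta$, and then $\nu\sim T\sigma/\sqrt N$. Or $N\sim T\sqrt t+t$, and then $\nu\lesssim N\sim tT^2/N+t$. Thus $D_*\lesssim D$.

Finally, $W(Y)=(y_0y_1+tD')^{-\gamma}$, where
\[
D':=\sigma/Y+t/Y^2\sim\nu y_*/Y+N_*w^2/Y^2.
\]
To see that $D'\sim D_*$, consider the largest of the four terms of $N_*$. If it is $\nu$, then $D'\sim N\sim D_*$. If it is $t$ or $T\sqrt t$, then $y_*\lesssim w$, and again $D'\sim N\sim D_*$. If it is $\vartheta$, then $w\lesssim y_*$ and $D'\sim\nu+t/y_*^2\sim D_*$. This proves the first assertion. If $\nu\ge1/32$, then $N_*\sim M_*\sim D_*\sim1$, which gives the second.
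\end{proof}

\subsection{Moving the midpoint}

For $Z\in\SS^d_+$, the least action of a path from $X_0$ to $X_1$ that passes through $Z$ at time $1/2$ is
\[
F(Z):=2A(X_0,Z;T/2)+2A(Z,X_1;T/2).
\]
Note that $S_{t/2}(X_0,Z)+S_{t/2}(Z,X_1)=F(Z)/4t$.

\begin{prop}\label{prop:midpoint}
With $\zeta:=Z-Z_*$ we have, for all $Z\in\SS^d_+$,
\[
F(Z)-A\sim q(Z):=\nu|\zeta|^2+T^2|\zeta_x|^2+(X_0\cdot\zeta)^2.
\]
\end{prop}

\begin{proof}
Let $\phi$ be as in Lemma~\ref{lem:linear}(c), so that $\phi(0)=X_0\cdot\zeta$ and $\|\phi\|_{C^1}\lesssim\sqrt q$. Since $2Z_*\cdot\zeta+|\zeta|^2=0$, we have
\begin{equation}\label{norm}
|\Gamma+f\zeta|^2=1+2f\phi.
\end{equation}

As $F$ is bounded, it suffices to prove the upper bound for small $q$. The path $(\Gamma+f\zeta)/\sqrt{1+2f\phi}$ lies in the sphere, joins $X_0$ to $X_1$, and passes through $Z$ at time $1/2$. It differs from $\Gamma$ by $f\zeta+g$, where $\|g\|_{C^1}\lesssim\sqrt q$. By Lemma~\ref{lem:identity},
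\[
F(Z)-A\le2\nu|\zeta|^2\|f\|^2+2Q(g)+T^2\|f\zeta_x+g_x\|^2\lesssim q.
\]

For the lower bound, let $\Gamma+\xi$ realize $F(Z)$ and write $\xi=f\zeta+g$, so that $g(1/2)=0$. Since $f$ is an eigenfunction, \eqref{identity} becomes
\[
F(Z)-A=\nu\|\xi\|^2+T^2\|\xi_x\|^2+\big(Q(g)-\nu\|g\|^2\big).
\]
By Lemma~\ref{lem:linear}(b), $\|g\|^2_{H^1}\lesssim F(Z)-A$. The triangle inequality then gives $\nu|\zeta|^2+T^2|\zeta_x|^2\lesssim F(Z)-A$. Comparing \eqref{norm} with $|\Gamma+f\zeta+g|=1$, we get $|f\phi|\lesssim|g|$, and hence $\phi(1/4)^2\lesssim F(Z)-A$. Lemma~\ref{lem:linear}(c) with $s_0=1/4$ now yields $\phi(0)^2\lesssim F(Z)-A$.
\end{proof}

\begin{lem}\label{lem:halves}
There is $\delta=\delta(T_0)>0$ such that, whenever $F(Z)\le A+\delta$, all minimizers for $A(X_0,Z;T/2)$ and $A(Z,X_1;T/2)$ have $\nu\ge1/32$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:linear}(b), each half of a minimizer, rescaled to $[0,1]$, has $\nu\ge1/16$. Suppose the lemma fails along a sequence of data with $F(Z)-A\to0$. By \eqref{EL} and \eqref{lambda}, the two paths converge in $C^2$ along a subsequence. Since $A$ is continuous, the limits are the two halves of a minimizer. One of them has $\nu\le1/32$, a contradiction.
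\end{proof}

\section{Local bounds for the heat kernel}\label{sec:local}

\subsection{Approximate solutions}

Let $I_{\gamma-1/2}$ be the modified Bessel function, and let $J(b)$ be the multiple of $e^{-b}b^{1/2-\gamma}I_{\gamma-1/2}(b)$ with $J(0)=1$. It is smooth and positive on $[0,\infty)$, and $J'(0)=-1$. Put
\[
k_1:=bJ'/J,\qquad k_2:=b^2J''/J,\qquad m:=\gamma+k_1.
\]
Bessel's equation takes the form $k_2+2\gamma k_1=-2bm$. Together with the standard asymptotics of $I_{\gamma\pm1/2}$, it gives
\begin{equation}\label{bessel}
J(b)\sim(1+b)^{-\gamma},\qquad |m|\lesssim\frac1{1+b},\qquad|k_1|+|k_2|\lesssim\frac b{1+b}.
\end{equation}
For a function $U(t,X)$ we write $\cE(U):=e^{-U}(\partial_t+L_c)e^U$.

\begin{lem}\label{lem:ansatz}
Let $S,B,\varpi$ be smooth functions of $(t,X)$, and let $\beta=\beta_0e^B$ with a constant $\beta_0\ge0$. Assume that
\[
\nabla y\cdot\nabla S=\varpi y-\beta.
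\]
Set $b:=\beta y$, $U:=-S+\log J(b)$, and $H:=c^2|x|^2-\partial_tS-|\nabla S|^2$. Then $\nabla y\cdot\nabla U=0$ for $y=0$, and
\begin{align*}
\cE(U)={}&H+\Delta S+2m(b)\varpi+k_1(b)\big(\partial_tB+2\nabla S\cdot\nabla B\big)\\
&+O\Big(1+|\Delta B|+|\nabla B|^2+\frac{\beta|\nabla B|}{1+b}\Big).
\end{align*}
\end{lem}

\begin{proof}
For $y=0$ we have $\nabla y\cdot\nabla U=\beta+J'(0)\beta=0$. Using $\nabla b=b(\nabla y/y+\nabla B)$, $|\nabla y|^2=1-y^2$, and $\Delta y=-d\,y$, we compute
\begin{align*}
\cE(U)={}&H+\Delta S+2m\,\frac{\nabla y\cdot\nabla S}{y}-(k_2+2\gamma k_1)\Big(\frac1{y^2}-1\Big)\\
&+k_1\big(\partial_tB+2\nabla S\cdot\nabla B+d-\Delta B-|\nabla B|^2\big)\\
&-k_2|\nabla B|^2-2\big((1+\gamma)k_1+k_2\big)\frac{\nabla y\cdot\nabla B}{y}.
\end{align*}
The third and fourth terms add up to
\[
2m(\varpi-\beta/y)+2bm(y^{-2}-1)=2m\varpi-2bm.
\]
It remains to apply \eqref{bessel}.
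\end{proof}

\subsection{Bounds near the diagonal}

\begin{prop}\label{prop:local}
$(a)$ There is $\delta_0>0$ such that
\[
p_t(x_0,x_1)\sim P(t,T)\,e^{-S_t(x_0,x_1)}\qquad\text{if } t\le1\text{ and }\rho^2+T^2\le\delta_0.
\]

$(b)$ If $t\le1$ and $T\le T_0$, then $p_t(x_0,x_1)\lesssim t^{-K}e^{-S_t(x_0,x_1)}$ for all $x_0,x_1$.
\end{prop}

\begin{proof}
Fix $X_0$ and regard $X=X_1=(x,y)$ as the variable. Write $S:=S_t(X_0,X)$ and $\theta:=\rho^2+T^2$.

\smallskip
\emph{Step 1: an approximate solution.}
The endpoint of a solution of \eqref{EL} is a smooth function of $(X_0,\Gamma'(0),T^2)$, and for $T=0$ it is given by the exponential map. By \eqref{lambda}, a minimizer has $|\Gamma'(0)|^2\le3\theta$. The implicit function theorem thus provides $r_0>0$ such that the minimizer depends smoothly on $(X_0,X,T^2)$ for $\rho,T\le r_0$. In this range both $A$ and $\lambda(s)$ have the form $\rho^2+T^2\cdot(\text{smooth})$. The first variation formulas give $\nabla S=\Gamma'(1)/2t$ and $H=0$.

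Let $g''+\lambda g=0$, $g(0)=0$, $g'(0)=1$. The Wronskian of $g$ and the last coordinate of $\Gamma$ is constant. Hence
\[
\nabla y\cdot\nabla S=\varpi y-\beta,\qquad\varpi:=\frac{g'(1)}{2t\,g(1)},\qquad\beta:=\frac{y_0}{2t\,g(1)}.
\]
Up to terms $T^2\cdot(\text{smooth})$ we have $g(1)=\rho^{-1}\sin\rho$ and $g'(1)=\cos\rho$. With $B:=-\log(t\,g(1))$ it follows that
\begin{gather*}
t\Delta S=\tfrac d2+O(\theta),\qquad 2t\varpi=1+O(\theta),\qquad t\partial_tB=-1+O(T^2),\\
t|\nabla S|+|\nabla B|\lesssim\rho+T^2,\qquad|\Delta B|\lesssim1.
\end{gather*}
Moreover,
\[
\frac{\beta|\nabla B|}{1+b}\lesssim\frac{y_0(\rho+T^2)}{t+yy_0}\lesssim1+\frac\theta t.
\]
Indeed, if $y<y_0/2$, then $y_0\le2\rho$, and otherwise $y_0/(t+yy_0)\lesssim t^{-1/2}$. Since $m-k_1=\gamma$, Lemma~\ref{lem:ansatz} gives
\begin{equation}\label{local-error}
\Big|\cE(U)-\frac{d/2+\gamma}t\Big|\le C_0\Big(1+\frac\theta t\Big).
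\end{equation}

\emph{Step 2: barriers.}
Let $C_1:=6C_0$, $t_0:=\min\{1,1/(2C_1)\}$, and $a:=1\mp C_1t$ for $t\le t_0$. A direct computation shows that
\[
\cE(aU)=a\,\cE(U)\pm C_1\big(-U+at|\nabla U|^2+tc^2|x|^2\big).
\]
The expression in parentheses is at least $-U\ge\rho^2/4t-C\log(2+1/t)$. As $a\le3/2$, the term $C_1\rho^2/4t$ absorbs the part of the error in \eqref{local-error} that contains $\rho$. Therefore
\[
\pm\Big(\cE(aU)-\frac{d/2+\gamma}t\Big)\ge-C\Big(\frac{T^2}t+\frac1{\sqrt t}\Big).
\]
Recall that $\partial_tT^2=2T^2/t$. For large $C_2$, the functions
\[
v_\pm:=t^{-d/2-\gamma}\exp\big((1\mp C_1t)U\pm C_2(T^2+\sqrt t)\big)
\]
thus satisfy $\pm(\partial_t+L_c)v_\pm\ge0$ for $\rho,T\le r_0$ and $t\le t_0$. Since $t|U|\lesssim1$,
\[
v_\pm\sim v:=t^{-d/2}(t+yy_0)^{-\gamma}e^{-S}.
\]

\emph{Step 3: comparison.}
Since $|x-x_0|\le\rho\lesssim|x-x_0|^{1/2}$, there is $r>0$ such that $|x-x_0|\le2r$ implies $\rho<r_0$. Let $0\le\eta\le1$ be a smooth function of $x$ that equals $1$ for $|x-x_0|\le r$ and vanishes for $|x-x_0|\ge2r$. Then $\eta v_\pm$ is admissible. We have $|\nabla v_\pm|\lesssim v/t$, and $S\ge r^2/4t$ where $\eta$ is not locally constant. Consequently
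\[
\pm(\partial_t+L_c)(\eta v_\pm)\ge-Ce^{-r^2/5t},
\]
and \eqref{duhamel} gives, for $0<s<t$,
\[
\pm\Big(\eta v_\pm(t)-e^{-(t-s)L_c}\big(\eta v_\pm(s)\big)\Big)\ge-Ce^{-r^2/5t}.
\]
Let $s\to0$, with $X_0$ and $c$ fixed. Since $S_s=\rho^2/4s+O(c^2s)$, the measures $\eta v(s)\,d\mu$ concentrate at $X_0$. Their mass tends to $(4\pi)^{d/2}$ if $y_0>0$, and to a positive constant depending only on $d,\gamma$ if $y_0=0$. By the continuity of the kernel we conclude that
\begin{equation}\label{local}
\kappa\eta v-Ce^{-r^2/5t}\le p_t(x_0,x)\le C\eta v+Ce^{-r^2/5t}
\end{equation}
for all $x\in\BB^d$, provided that $t\le t_0$ and $T\le r_0$.

\smallskip
\emph{Proof of} (a). Take $\delta_0:=\min\{r^2/2,r_0^2,1\}$. If $\theta\le\delta_0$, then $\eta(x)=1$ and $v\gtrsim t^Ke^{-r^2/8t}$. Hence \eqref{local} gives $p_t\sim v$ for $t$ below a fixed threshold. Above this threshold $c=T/2t$ is bounded, and $p_t\sim1\sim v$ by \eqref{compact}. Finally, $v\sim P(t,T)e^{-S}$ by \eqref{P-before}.

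\smallskip
\emph{Proof of} (b). Choose an integer $n$ with $1/n\le t_0$, $T_0/n\le r_0$, and $nr^2/5\ge(\pi^2+T_0^2)/4$. By \eqref{local},
\[
p_{t/n}\lesssim t^{-K}\exp\big(-\min\{S_{t/n},\,nr^2/5t\}\big).
\]
Compose $n$ such kernels. Along any chain of points from $X_0$ to $X_1$, the sum of the $n$ minima is at least $\min\{S_t,nr^2/5t\}=S_t$. This proves (b).
\end{proof}

\section{Sharp bounds when $ct$ is bounded}\label{sec:bounded}

\begin{thm}\label{thm:bounded}
Let $T_0>0$. If $0<t\le1$ and $T=2ct\le T_0$, then
\begin{equation}\label{bounded}
p_t(x_0,x_1)\sim P(t,T)\,e^{-S_t(x_0,x_1)},\qquad x_0,x_1\in\BB^d.
\end{equation}
\end{thm}

The proof uses the following Laplace integral. We keep the notation of Section~\ref{sec:paths} and write $z$ for the last coordinate of $Z$.

\begin{lem}\label{lem:laplace}
For each fixed $\kappa>0$,
\[
t^{-d}\int_{\SS^d_+}W(z)\,e^{-\kappa q(Z)/t}\,dZ\sim P(t,T).
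\]
\end{lem}

\begin{proof}
Put $\bar w:=\sqrt{t/M_*}$. By Lemma~\ref{lem:prefactor}, we must show that the integral is comparable to $\sqrt t\,w\,\bar w^{d-2}W(Y)$. We shall use that
\begin{equation}\label{W}
W(z)/W(z')\ \text{ lies between }1\text{ and }(z/z')^{2\gamma},\qquad z,z'>0.
\end{equation}

\emph{A model integral.}
Let $n\ge0$, and let $\Omega_*\in\SS^n_+$ have last coordinate $z_*\sim y_*$. We claim that
\begin{equation}\label{model}
\int_{\SS^n_+}W(z)\exp\Big(-\frac\kappa t\big(\nu|\zeta|^2+T^2|\zeta_x|^2\big)\Big)d\Omega\sim w\,\bar w^{n-1}W(Y),
\end{equation}
where now $\zeta=\Omega-\Omega_*$ and $z$ is the last coordinate of $\Omega$.

If $z_*\ge1/2$, then $|\zeta_x|\sim|\zeta|$, $w\sim\bar w$, and $Y\sim1$. The region $z\ge1/4$ contributes an amount comparable to $w^nW(1)$. By \eqref{W} and the integrability of $z^{2\gamma}$, the rest contributes $O(e^{-\kappa'/w^2}W(1))$ for some $\kappa'>0$. This proves \eqref{model} in this case, which includes $n=0$.

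If $z_*<1/2$, write $\Omega=(\sqrt{1-z^2}\,\Theta,z)$ with $\Theta\in\SS^{n-1}$. Then $d\Omega=(1-z^2)^{n/2-1}dz\,d\Theta$ and $|\zeta_x|^2\sim|\Theta-\Theta_*|^2+(z^2-z_*^2)^2$. Therefore
\[
\frac{\nu|\zeta|^2+T^2|\zeta_x|^2}{t}\sim\frac{\nu+T^2}t|\Theta-\Theta_*|^2+G(z-z_*),
\quad G(u):=\frac{\nu+T^2z_*^2}{t}u^2+\frac{T^2}tu^4.
\]
The integral in $\Theta$ is comparable to $\bar w^{n-1}$. By the definition of $w$, we have $G(u)\lesssim1$ for $|u|\le w$, and $u^2/w^2\lesssim1+G(u)$ for $|u|\le1$. Integration over $w/8\le z-z_*\le w/4$ shows that the integral in $z$ is $\gtrsim wW(Y)$. Conversely, by \eqref{W} the range $z\le3/4$ contributes at most
\[
CW(Y)\int_0^\infty\max\{1,(z/Y)^{2\gamma}\}\,e^{-\kappa'(z-z_*)^2/w^2}dz\lesssim wW(Y),
\]
where we used $2\gamma>-1$ and $Y\sim z_*+w$. The range $z>3/4$ contributes $O(w^{-K}e^{-\kappa'/16w^2}W(Y))$. This proves \eqref{model}.

\smallskip
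Recall that $y_0\lesssim\nu$ by Lemma~\ref{lem:linear}(a). Further, $X_0\cdot Z_*\to0$ uniformly as $\nu+T^2\to0$. Indeed, any limit of the corresponding minimizers is a geodesic with $\pi^2-\rho^2=\nu=0$, that is, half of a great circle. We may therefore fix $\delta_1>0$ such that $\nu+T^2<\delta_1$ implies $x_0\neq0$ and $|e\cdot Z_*|\le1/2$, where $e:=(x_0/|x_0|,0)$.

\smallskip
\emph{Case 1:} $\nu+T^2\ge\delta_1$. Since $(X_0\cdot\zeta)^2\lesssim|\zeta_x|^2+\nu|\zeta|^2$, we have $q\sim\nu|\zeta|^2+T^2|\zeta_x|^2$. Also $\bar w\sim\sqrt t$. The assertion follows from \eqref{model} with $n=d$.

\smallskip
\emph{Case 2:} $\nu+T^2<\delta_1$. Write $Z=\alpha e+\sqrt{1-\alpha^2}\,\Omega$, where $\Omega$ ranges over the hemisphere $\SS^{d-1}_+$ orthogonal to $e$. Let $(\alpha_*,\Omega_*)$ correspond to $Z_*$, so that $|\alpha_*|\le1/2$. We have $|X_0-e|\lesssim\nu$ and $\zeta=\sqrt{1-\alpha_*^2}\,(\Omega-\Omega_*)+O(|\alpha-\alpha_*|)$. Hence
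\[
q\sim(\alpha-\alpha_*)^2+\nu|\Omega-\Omega_*|^2+T^2|(\Omega-\Omega_*)_x|^2.
\]
Here $dZ=(1-\alpha^2)^{d/2-1}d\alpha\,d\Omega$. By \eqref{W}, the ratio $W(z)/W(\Omega_y)$ lies between $1$ and $(1-\alpha^2)^\gamma$. Since $d/2-1+\gamma>-1$, the integral in $\alpha$ is comparable to $\sqrt t$. The assertion follows from \eqref{model} with $n=d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Consider the statement that \eqref{bounded} holds whenever $t\le1$ and $A+T^2\le\Lambda$, with constants depending on $\Lambda$. For $\Lambda=\delta_0$ it follows from Proposition~\ref{prop:local}(a). We show that it passes from $\Lambda$ to $\Lambda':=4\Lambda/3$. Since $A+T^2\le\pi^2+2T_0^2$, finitely many such steps prove the theorem.

Let $A+T^2\le\Lambda'$. Choose $\delta\le\Lambda'/2$ as in Lemma~\ref{lem:halves}, and start from
\[
p_t(X_0,X_1)=\int_{\SS^d_+}p_{t/2}(X_0,Z)\,p_{t/2}(Z,X_1)\,z^{2\gamma}dZ.
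\]
If $F(Z)\le A+\delta$, then
\[
A(X_0,Z;T/2)+(T/2)^2\le(A+\delta)/2+T^2/4\le3\Lambda'/4=\Lambda,
\]
and likewise for $(Z,X_1)$. The inductive hypothesis thus applies to both factors. By Lemma~\ref{lem:halves} and the second part of Lemma~\ref{lem:prefactor}, the integrand is comparable to
\begin{equation}\label{integrand}
t^{-d}(t+y_0z)^{-\gamma}(t+y_1z)^{-\gamma}z^{2\gamma}e^{-F(Z)/4t}=t^{-d}W(z)\,e^{-F(Z)/4t}.
\end{equation}
On the set where $F>A+\delta$, both the integrand and \eqref{integrand} have integral $O(t^{-K}e^{-(A+\delta)/4t})$; for the integrand this follows from Proposition~\ref{prop:local}(b). By Proposition~\ref{prop:midpoint} and Lemma~\ref{lem:laplace}, the integral of \eqref{integrand} over all of $\SS^d_+$ is comparable to $P(t,T)e^{-A/4t}$.

Since $P(t,T)\gtrsim t^K$, this proves \eqref{bounded} for $t$ below a threshold depending on $\Lambda$. Above the threshold $c$ is bounded, and both sides of \eqref{bounded} are comparable to $1$ by \eqref{compact}.
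\end{proof}

\section{Sharp bounds when $ct$ is large}\label{sec:large}

\subsection{The action over long times}

Fix $X_0$, let $c>0$, and define $R$ by
\[
S_t(X_0,X)=c\,(2-y_0-y)+c\,R(T,X),\qquad T=2ct.
\]

\begin{lem}\label{lem:R}
For $T\ge30$ the function $R$ is smooth and independent of $c$. It satisfies
\begin{equation}\label{HJ-R}
2\partial_TR=|\nabla y|^2-|\nabla R-\nabla y|^2,
\end{equation}
and, uniformly in $X_0$,
\[
|R|+|\nabla R|\lesssim e^{-T},\qquad\|\nabla R\|_{C^2(\SS_+^d)}+|\partial_T\nabla R|\lesssim e^{-T/2}.
\]
\end{lem}

\begin{proof}
We now parametrize paths by $[0,T]$. Then $S_t=\frac c2\min\cB$, where
\[
\cB(\Gamma):=\int_0^T\big(|\Gamma'|^2+|x|^2\big)ds.
\]
Formulas \eqref{EL}, \eqref{identity}, and \eqref{picone} hold on $[0,T]$ with the coefficient $T^2$ replaced by $1$.

A path that goes to the pole $y=1$ in unit time, waits there, and leaves in unit time shows that $\min\cB\le7$. For the minimizer, $\lambda+2y^2$ is constant, so $\lambda\lesssim1$. Also $\int_0^T(1-y^2)\,ds\le7$, so every interval of length $14$ contains a point where $y\ge1/2$. By concavity,
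\begin{equation}\label{y-lower}
y(s)\ge\tfrac12\min\{1,\,s/14,\,(T-s)/14\}.
\end{equation}

\emph{Uniform nondegeneracy.}
Apply Hardy's inequality to $g/y$ multiplied by a cut-off function, on $(0,15)$ and on $(T-15,T)$. With \eqref{picone} and \eqref{y-lower}, this gives
\[
\|g\|^2\lesssim Q(g)+\|g\|^2_{L^2(14,T-14)},\qquad g\in H_0^1(0,T).
\]
Let $\xi\in H_0^1$ satisfy $\xi\cdot\Gamma=0$. Then $|\xi_y|\le2|\xi_x|$ on $[14,T-14]$. Taking $g=\xi_y$ and using that $Q\ge0$ and $\lambda\lesssim1$, we obtain
\begin{equation}\label{coercive}
Q(\xi)+\|\xi_x\|^2\gtrsim\|\xi\|_{H^1}^2.
\end{equation}

\emph{Uniform smoothness.}
In the stereographic coordinate $u:=x/(1+y)$,
\begin{equation}\label{stereo}
\cB=\int_0^T\frac{4(|u'|^2+|u|^2)}{(1+|u|^2)^2}\,ds.
\end{equation}
This is a smooth functional on $H^1((0,T);\RR^d)$. Since $\|u\|_\infty\lesssim\|u\|_{H^1}$, each of its derivatives is bounded on bounded sets, uniformly in $T$. A minimizer has $|u|\le1$, $|u'|\lesssim1$, and $\|u\|_{H^1}^2\le7$. By \eqref{identity} and \eqref{coercive}, the Hessian of $\cB$ at the minimizer is uniformly coercive on $H_0^1$.

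Vary the endpoint by adding vector multiples of $(s-T+1)_+$. The implicit function theorem gives a smooth branch of critical points, whose derivatives of each order at the given endpoint are bounded uniformly in $T$, $X_0$, and $X$. The minimizer is unique, hence continuous in $X$, so it lies on this branch. It follows that $\|R(T,\cdot)\|_{C^5(\SS^d_+)}\lesssim1$.

The same argument, with $T$ as a parameter, shows that $R$ is smooth in $(T,X)$. The first variation formulas give $\nabla R=\Gamma'(T)+\nabla y$ and the Hamilton--Jacobi equation \eqref{HJ-R}.

\smallskip
\emph{Decay.}
Let $\Xi:=\Gamma'+(\nabla y)(\Gamma)$, and let $\nabla_s$ be the covariant derivative along $\Gamma$. By \eqref{EL}, $\nabla_s\Gamma'=\frac12\nabla|x|^2=-y\nabla y$. Also $\nabla_s\nabla y=-y\Gamma'$. Thus $\nabla_s\Xi=-y\,\Xi$. Since $\int_0^Ty\,ds\ge T-7$, we get
\[
|\nabla R|=|\Xi(T)|\lesssim e^{-T}.
\]
Interpolation with the $C^5$ bound gives $\|\nabla R\|_{C^2}\lesssim e^{-T/2}$. Then \eqref{HJ-R} gives $|\partial_TR|\lesssim e^{-T}$ and $|\partial_T\nabla R|\lesssim e^{-T/2}$.

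It remains to show that $R\to0$ as $T\to\infty$. We have $|\Gamma'|^2+|x|^2\ge2|y'|$, and $\max_sy(s)\to1$ along the minimizers. This gives $\liminf R\ge0$. Equality holds in the same inequality along the flow of $\pm\nabla y$. Follow the flow of $\nabla y$ from $X_0$ and from $X$ for time $(T-1)/2$, and join the two ends, which tend to the pole, in unit time. This path shows that $\limsup R\le0$.
\end{proof}

\subsection{Bounds up to time one}

\begin{prop}\label{prop:large}
There is $T_1\ge30$ such that, if $t\le1$ and $2ct\ge T_1$, then
\[
p_t(x_0,x_1)\sim c^{d/2}\Big(y_0+\frac1c\Big)^{-\gamma}\Big(y_1+\frac1c\Big)^{-\gamma}e^{-dct-S_t(x_0,x_1)}.
\]
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:ansatz} to $S:=S_t(X_0,X)+\frac d2\log(1+y)$. We have $\nabla y\cdot\nabla S=\varpi y-\beta$ with
\[
\varpi:=cy-d/2,\qquad\beta:=c\,(1-\nabla y\cdot\nabla R)-d/2.
\]
Since $c\ge T_1/2$, Lemma~\ref{lem:R} shows that $c/2\le\beta\le2c$ if $T_1$ is large. For $B:=\log\beta$ it gives $|\nabla B|+|\Delta B|\lesssim e^{-ct}$ and $|\partial_tB|\lesssim ce^{-ct}$. It also gives
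\[
H=dc(1-y)+O(1+ce^{-ct}),\qquad\Delta S=dcy+O(1+ce^{-ct}).
\]
Finally, $|\nabla S|\lesssim c$, and $m(b)\varpi=O(1)$ by \eqref{bessel}. Consequently
\[
\cE(U)=dc+O(1+ce^{-ct}).
\]
For large $C$, the admissible functions $v_\pm:=\exp\big(U-dct\pm C(t-e^{-ct})\big)$ therefore satisfy $\pm(\partial_t+L_c)v_\pm\ge0$ for $t_1:=T_1/2c\le t\le1$. In this range
\[
v_\pm\sim(1+cy)^{-\gamma}e^{-dct-S_t}.
\]
By Theorem~\ref{thm:bounded} and \eqref{P-after},
\[
p_{t_1}(x_0,\cdot)\sim c^{d/2+\gamma}(y_0+1/c)^{-\gamma}\,v_\pm(t_1).
\]
By \eqref{duhamel}, $v_-(t)\le e^{-(t-t_1)L_c}v_-(t_1)$ and $e^{-(t-t_1)L_c}v_+(t_1)\le v_+(t)$. Applying $e^{-(t-t_1)L_c}$ to the last display completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first note that
\begin{equation}\label{S-large}
S_t(x_0,x_1)=c\,(2-y_0-y_1)+O(1),\qquad t\ge1.
\end{equation}
For $2c\ge T_1$ this follows from Lemma~\ref{lem:R}. For $2c<T_1$ both sides are bounded, as one sees from a path that waits at the pole. Together with Proposition~\ref{prop:large} if $2c\ge T_1$, and with \eqref{compact} otherwise, this yields
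\[
p_1(x_0,x_1)\sim e^{-dc}\,\Psi(x_0)\Psi(x_1).
\]
Integrating against $\psi_0$, we obtain
\[
e^{-\chi_0}\psi_0\sim e^{-dc}\,\Psi\int\Psi\psi_0\,d\mu.
\]
A direct computation gives $\|\Psi\|_{L^2(\mu)}\sim1$. As $\psi_0$ is normalized, it follows that $\psi_0\sim\Psi$, and then that $\chi_0=dc+O(1)$.

Let $t\ge1$. Applying $e^{-(t-1)L_c}$ to $p_1(x_0,\cdot)\sim e^{-\chi_0}\psi_0(x_0)\psi_0$, we get
\[
p_t(x_0,x_1)\sim e^{-\chi_0t}\Psi(x_0)\Psi(x_1).
\]
Here $h\sim1/(1+c)$, and either $h=1$ or $2ch=4$. By \eqref{P-after} and \eqref{S-large}, this is \eqref{main}.

Let $t\le1$, so that $e^{-\chi_0t}\sim e^{-dct}$. If $2ct\le4$, then $h=t$, and \eqref{main} is Theorem~\ref{thm:bounded}. If $2ct>4$, then $h=2/c$ and $2ch=4$. In view of \eqref{P-after}, estimate \eqref{main} then follows from Theorem~\ref{thm:bounded} for $2ct\le T_1$ and from Proposition~\ref{prop:large} for $2ct\ge T_1$. \qed

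\section{Applications}\label{sec:appl}

\subsection{Gaussian bounds independent of the bandwidth}

If different constants are allowed in the two exponents, as in \eqref{BKP}, the action can be replaced by an elementary function. For bounds of this type for confining potentials on $\RR^d$, see \cite{BK,CW}.

\begin{cor}\label{cor:gauss}
Let $h$ be as in \eqref{main}, and let
\[
\Phi:=\frac{\rho^2}t+c\tanh(ct)\big(|x_0|^2+|x_1|^2\big).
\]
There is $C=C(d,\gamma)$ such that for all $c\ge0$, $t>0$, and $x_0,x_1\in\BB^d$,
\[
\frac{C^{-1}e^{-\chi_0t-C\Phi}}{[V(x_0,\sqrt h)V(x_1,\sqrt h)]^{1/2}}\le p_t(x_0,x_1)\le\frac{Ce^{-\chi_0t-\Phi/C}}{[V(x_0,\sqrt h)V(x_1,\sqrt h)]^{1/2}}.
\]
\end{cor}

\begin{proof}
The denominator in \eqref{stereo} lies between $1$ and $4$. Hence $S_t$ is comparable to the harmonic oscillator action
\[
\min\int_0^t\big(|u'|^2+4c^2|u|^2\big)ds=\frac{2c\,|u_0-u_1|^2}{\sinh2ct}+2c\tanh(ct)\big(|u_0|^2+|u_1|^2\big),
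\]
whose minimizer stays in $|u|\le1$. Since $|u_0-u_1|\sim\rho\lesssim|x_0|+|x_1|$ and $|u_i|\sim|x_i|$, we get $S_t\sim\Phi$.

Recall that $V(x,\sqrt h)\sim h^{d/2}(y+\sqrt h)^{2\gamma}$. It suffices to show that $E:=P(h,2ch)[V(x_0,\sqrt h)V(x_1,\sqrt h)]^{1/2}$ satisfies $E+1/E\lesssim(1+\Phi)^K$. We always have $E+1/E\lesssim h^{-K}$, so we may assume that $h<1$ and that $h\Phi$ is small. Then
\[
h\Phi\gtrsim\rho^2+(2ch)^2\big(|x_0|^2+|x_1|^2\big).
\]
Thus either $2ch\le1$ and $\eps\ge1$, or $2ch>1$ and $\sigma\ge1$. In both cases $N\sim D\sim1$. The claim now follows from
\[
y_0y_1+h\le(y_0+\sqrt h)(y_1+\sqrt h)\lesssim(y_0y_1+h)(1+\rho/\sqrt h).\qedhere
\]
\end{proof}

\subsection{The time at which the ground state takes over}

\begin{cor}\label{cor:cutoff}
There is $C=C(d,\gamma)$ such that, whenever $ct\ge15$,
\[
\frac c2\,e^{-2ct}-C\le\max_{x_0,x_1\in\BB^d}\Big|\log\frac{p_t(x_0,x_1)}{e^{-\chi_0t}\psi_0(x_0)\psi_0(x_1)}\Big|\le C\big(1+ce^{-2ct}\big).
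\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} and \eqref{P-after}, the quotient is comparable to $e^{-cR(T,X_1)}$. The upper bound thus follows from Lemma~\ref{lem:R}.

For the lower bound take $X_1=X_0$ with $|x_0|=1$. By uniqueness, the minimizer of $\cB$ is symmetric about $T/2$, so $\Gamma'(T/2)=0$. Conservation of energy gives $|x|^2-|\Gamma'|^2=|x(T/2)|^2$. Hence $|x'|\le|x|$, and therefore $|x(T/2)|\ge e^{-T/2}$. By \eqref{HJ-R},
\[
2\partial_TR=|x(T)|^2-|\Gamma'(T)|^2\ge e^{-T}.
\]
Integrating from $T$ to $\infty$, we obtain $-R\ge e^{-T}/2$.
\end{proof}

\end{document}
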